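\documentclass{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\setenumerate[1]{label=\textup{(\alph*)}}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\adj}{Adj}

\title{A short proof that stable graphs of twin-width 2 have bounded rank-width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Heinrich, Lichter, Pakhomenko, and Raßmann proved that a graph of twin-width at
most~$2$ with no semi-induced half-graph $H_t$ has rank-width at most $22t+170$.
We give a short, self-contained proof with the bound $2t$, which is optimal up to
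an additive constant. The rank decomposition is built by a single rule, in one
pass over the contraction sequence.

The same decomposition shows that all graphs of twin-width at most~$2$ have
mim-width at most~$4$, which improves the bound~$8$ of Bonnet and Chang.
\end{abstract}

\section{Introduction}
Twin-width~\cite{tww1} measures how well a graph can be contracted to a single
vertex when each contracted set may be inhomogeneous to only a few others. Graphs
of twin-width at most~$1$ have bounded rank-width~\cite{tww6}. At twin-width~$2$
this fails, as unit interval graphs show~\cite{tww3,GR}. Bergougnoux, Gajarský,
Guśpiel, Hliněný, Pokrývka, and Sokołowski~\cite{sparse} bounded the tree-width of
sparse graphs of twin-width~$2$, and conjectured that large half-graphs are the
only cause of large rank-width at twin-width~$2$.

Heinrich, Lichter, Pakhomenko, and Raßmann confirmed this in their study of the
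Weisfeiler-Leman algorithm. Their main theorem~\cite[Theorem~5.7]{HLPR} bounds the
rank-width of $H_t$-semi-free graphs of twin-width at most~$2$ by $22t+170$. The
proof is by contradiction. A theorem of Oum and Seymour~\cite{OS} supplies a large
well-linked set, and this set yields a highly connected red path on four parts.
The path is then traced backwards through the contraction sequence, with one case
for each way in which it can fall apart.

\paragraph*{Our results.}
We prove the theorem directly, with the bound $2t$ (Theorem~\ref{thm:main}). Every
part of the current partition owns a set of vertices, its \emph{bag}. Initially,
the bag of $\{v\}$ is $\{v\}$, and the bags evolve as follows.
\begin{quote}
When two parts are contracted, the new part receives the contents of their two
bags and of the bags of their common red neighbors.
\end{quote}
The history of the bags is the rank decomposition. The proof consists of two
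lemmas: the rule preserves a condition on pairs of parts
(Lemma~\ref{lem:step}), and this condition bounds the rank of the cuts
(Lemma~\ref{lem:cut}). It relies on no external result.

The same two lemmas bound the mim-width of every graph of twin-width at most~$2$
by~$4$. Two appendices, which the main proof does not use, contain a tree-width
bound for sparse graphs and examples of rank-width at least $2t-5$.

\paragraph*{Further related work.}
The closest work is that of Bonnet and Chang~\cite{BC}, who proved that graphs of
twin-width at most~$2$ have mim-width at most~$8$. With a Ramsey-type theorem on
matrices, they also recover bounded rank-width for stable classes. The general
shape of our decomposition already appears in their paper: they move a set, called
a \emph{fringe}, across a red edge, obtain a sequence of auxiliary partitions, and
cover the cut around each auxiliary part by four chain graphs. We adopt their
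term, although our fringes are in general different sets.

The simplification lies in how these objects are obtained. In~\cite{BC}, the
fringe of an inner edge of a red path or cycle is defined by tracing the edge
backwards through the sequence. One then has to prove that fringes are disjoint,
that they are compatible with contractions, and that each auxiliary partition
refines the next. Ends of red paths and red cycles of length~$3$ and~$4$ need
separate treatment. Here, the bags come first and the fringes are read off from
them. Disjointness and refinement hold by construction, nothing is traced
backwards, and the shape of the red components plays no role.

The elementary facts on chain graphs in Lemma~\ref{lem:chain} are
from~\cite[Section~5.1]{HLPR}, and we include their proofs. The idea that a red
edge becomes a chain graph once an earlier part is deleted goes back
to~\cite[Lemma~5.6]{HLPR}. Building a decomposition from sets that merge along a
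contraction sequence was done for red components in~\cite{tww6}.

\section{Preliminaries}

\paragraph*{Graphs}
Throughout, $G$ is a finite simple graph with vertex set $V$. For disjoint sets
$L,R\subseteq V$, the bipartite graph formed by the edges between $L$ and $R$ is
denoted by $G[L,R]$. A vertex is \emph{homogeneous} to a set if it is adjacent to
all or to none of its elements. A possibly empty set $M$ is a \emph{module} of a
graph if all vertices of $M$ have the same neighbors outside~$M$.

\paragraph*{Twin-width}
Two distinct parts $P,Q$ of a partition of $V$ form a \emph{red edge}, and are
\emph{red neighbors}, if there is both an edge and a non-edge of $G$ between them.
The \emph{red degree} of the partition is the largest number of red neighbors of a
part. A \emph{$2$-partition sequence} is a sequence of partitions of red degree at
most~$2$ which starts with the partition into singletons, ends with $\{V\}$, and
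in each step \emph{contracts} two parts, that is, replaces them by their union.
The graph $G$ has \emph{twin-width at most~$2$} if such a sequence exists.

\paragraph*{Ranks and rank-width}
Let $\adj(L,R)$ be the submatrix of the adjacency matrix of $G$ with rows $L$ and
columns $R$, and let $\rk(L,R)$ be its rank over $\mathbb{F}_2$. If the entries of
a matrix are partitioned into submatrices, then its rank is at most the sum of
their ranks. A \emph{rank decomposition} of $G$ is a rooted binary tree with leaf
set $V$. Its \emph{cuts} are the pairs $(U,V\setminus U)$, where $U$ is the set of
leaves below a node. The \emph{rank-width} of $G$ is the least $k$ such that some
rank decomposition satisfies $\rk(U,V\setminus U)\leq k$ for all its cuts. Using
the size of a largest induced matching of $G[U,V\setminus U]$ in place of the rank
defines \emph{mim-width}~\cite{Vatshelle}.

\paragraph*{Half-graphs and chain graphs}
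For $t\geq1$, the graph $G$ is \emph{$H_t$-semi-free} if it has no distinct
vertices $v_1,\dots,v_t,w_1,\dots,w_t$ such that $v_iw_j$ is an edge exactly when
$i\leq j$. All we need to know about \emph{monadically stable} classes is that
each of them is $H_t$-semi-free for some~$t$.

We call $G[L,R]$ a \emph{chain graph} (a \emph{partial half-graph} in~\cite{HLPR})
if the sets $N(v)\cap R$ with $v\in L$ are linearly ordered by inclusion.
Equivalently, $G[L,R]$ has no induced matching with two edges. The property is
therefore symmetric in $L$ and $R$, and is preserved by deleting vertices.

\begin{lemma}\label{lem:chain}
Let $G[L,R]$ be a chain graph.
\begin{enumerate}
\item It remains a chain graph if we add to one side vertices that are homogeneous
to the other side.
\item If $G$ is $H_t$-semi-free, then $\rk(L,R)\leq t-1$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), each new neighborhood is empty or the entire other side, and so is
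comparable to all the others. For (b), suppose that the rank is at least $t$. Then
there are $t$ distinct non-zero rows, that is, vertices $v_1,\dots,v_t\in L$ whose
neighborhoods in $R$ satisfy
$N_1\supsetneq\dots\supsetneq N_t\supsetneq N_{t+1}\coloneqq\emptyset$. Choose
$w_j\in N_j\setminus N_{j+1}$. Then $v_iw_j$ is an edge exactly when $i\leq j$, a
contradiction.
\end{proof}

\section{Stable graphs of twin-width 2}
Suppose that we try to maintain that the edges between any two parts form a chain
graph. By Lemma~\ref{lem:chain}(a), contracting $X$ and $Y$ can only spoil this at
a common red neighbor $R$ of $X$ and $Y$. But such a part $R$ has no further red
neighbor. Seen from outside $X\cup Y\cup R$, it looks like a single vertex, so it
can be handed over to $X\cup Y$ at a small cost in rank. The bags record these
transfers.

\subsection{Bags along a contraction sequence}

\begin{definition}\label{def:bags}
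Let $\mathcal{P}$ be a partition of $V$, and let $(B_P)_{P\in\mathcal{P}}$ be
pairwise disjoint, possibly empty sets with union $V$, called \emph{bags}. The
\emph{fringe} of two distinct parts $P$ and $Q$ is
\[F(P,Q)\coloneqq(P\cap B_Q)\cup(Q\cap B_P).\]
The bags are \emph{good} if for all distinct parts $P,Q$, the fringe $F=F(P,Q)$
satisfies the following.
\begin{enumerate}[label=\textup{(F\arabic*)},leftmargin=*]
\item If $PQ$ is not a red edge, then $F=\emptyset$.
\item $F$ is a subset of $P$ and a module of $G-Q$, or a subset of $Q$ and a
module of $G-P$.
\item $G[P\setminus F,Q\setminus F]$ is a chain graph.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:step}
Let $\mathcal{P}$ be a partition of red degree at most~$2$ with good bags $(B_P)$,
and let $\mathcal{P}'$ arise by contracting $X$ and $Y$ into $Z$. Call a part
\emph{pinched} if it is a red neighbor of both $X$ and $Y$. Then the following
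bags are good for $\mathcal{P}'$, where $P$ ranges over the parts other than~$Z$:
\[
B'_Z\coloneqq B_X\cup B_Y\cup\bigcup_{R\text{ pinched}}B_R,
\qquad
B'_P\coloneqq
\begin{cases}
\emptyset&\text{if $P$ is pinched,}\\
B_P&\text{otherwise.}
\end{cases}
\]
\end{lemma}
\begin{proof}
The only red neighbors of a pinched part $R$ are $X$ and $Y$. Hence $R$ is a
module of $G-Z$, and (F1) gives $R\subseteq B_X\cup B_Y\cup B_R\subseteq B'_Z$.
We write $F'$ for the new fringes and check each pair of parts of $\mathcal{P}'$.

\emph{Two parts $P,Q$ other than $Z$.}
If neither is pinched, their bags are unchanged. If, say, $P$ is pinched, then
$F(P,Q)$ is empty by (F1), and $F'(P,Q)$ is empty because $P\subseteq B'_Z$ and
$B'_P=\emptyset$. In both cases $F'(P,Q)=F(P,Q)$, so (F1)--(F3) still hold.

\emph{The part $Z$ and a pinched part $R$.}
Here $F'(Z,R)=R$. The pair $ZR$ is red, $R$ is a module of $G-Z$, and the graph in
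(F3) has an empty side.

\emph{The part $Z$ and a part $P$ that is not pinched.}
By symmetry, assume that $PY$ is not red. Since $P$ has no pinched red neighbor
either, (F1) gives $P\cap B'_Z=P\cap B_X$ and $Z\cap B'_P=X\cap B_P$. Thus
$F'(Z,P)=F(X,P)$. Conditions (F1) and (F2) for this set remain true when $X$ is
enlarged to $Z$. So does (F3) by Lemma~\ref{lem:chain}(a), because every vertex of
$Y$ is homogeneous to $P$.
\end{proof}

\subsection{Good bags have cuts of small rank}
A bag differs from its part in at most two fringes. We show that each fringe
contributes at most~$1$ to the rank of the cut, and that two chain graphs account
for the rest.

\begin{lemma}\label{lem:cut}
Consider a partition of red degree at most~$2$ with good bags. Let $U$ be a bag,
or the union of the bags of the two ends of a red edge. Then
$\adj(U,V\setminus U)$ can be partitioned into four possibly empty submatrices:
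two of rank at most~$1$, and two of the form $\adj(L,R)$ for a chain graph
$G[L,R]$.
\end{lemma}
\begin{proof}
Let $A$ be the union of the one or two parts whose bags form $U$. At most two red
edges $e_1,e_2$ join a part inside $A$ to a part outside $A$. Let $F_1,F_2$ be
their fringes, where $F_i\coloneqq\emptyset$ if $e_i$ does not exist, and let
$F\coloneqq F_1\cup F_2$. By (F1), we have $U\setminus F=A\setminus F$.

We first split off the fringes. If $F_i\neq\emptyset$, then by (F2) it lies in one
end of $e_i$ and is a module of $G-T_i$, where $T_i$ is the other end. Since
$F_i\subseteq B_{T_i}$ and $U\setminus F=A\setminus F$, the sets $F_i$ and
$T_i\setminus F$ lie on the same side of the cut $(U,V\setminus U)$. If
$F_i=\emptyset$, set $T_i\coloneqq\emptyset$.

If $F_1$ met $T_2$ and $F_2$ met $T_1$, then both $e_1$ and $e_2$ would equal
$T_1T_2$. So by symmetry we may assume that $F_2\cap T_1=\emptyset$. Then all of
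$T_1$ lies on the same side as $F_1$. Hence the rows or columns indexed by $F_1$
are identical, and form a submatrix of rank at most~$1$. After deleting them, what
remains of $T_2$ lies on the same side as $F_2$. The rows or columns indexed by
$F_2$ are now identical as well, and we delete them as the second submatrix.

We are left with $\adj(A\setminus F,(V\setminus A)\setminus F)$. If $A$ consists
of two parts, we divide the rows according to these parts. If $A$ is a single
part, we separate the columns in one of its red neighbors, if it has any, from the
other columns. Either way we obtain two submatrices $\adj(L,R)$, in each of which
$L$ lies in a single part $P$ and $R$ meets at most one red neighbor $Q$ of $P$.
Take $Q\coloneqq\emptyset$ if it meets none. Since $L$ and $R$ avoid $F$, the
graph $G[L,R\cap Q]$ is a chain graph by (F3). Every vertex of $R\setminus Q$ is
homogeneous to $L$, so $G[L,R]$ is a chain graph by Lemma~\ref{lem:chain}(a).
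\end{proof}

It remains to arrange the bags in a binary tree.

\begin{theorem}\label{thm:main}
If $G$ is $H_t$-semi-free and has twin-width at most~$2$, then its rank-width is
at most~$2t$. Consequently, rank-width is bounded on every monadically stable
class of graphs of twin-width at most~$2$.
\end{theorem}
\begin{proof}
Fix a $2$-partition sequence of $G$. For the partition into singletons, the bags
$B_{\{v\}}\coloneqq\{v\}$ are good. Lemma~\ref{lem:step} then provides good bags
for all later partitions, ending with the single bag~$V$.

When $X$ and $Y$ are contracted into $Z$, at most two parts $R_1,R_2$ are pinched.
We assemble the new bag by the binary unions
\[B'_Z=(B_X\cup B_{R_1})\cup(B_Y\cup B_{R_2}),\]
omitting terms that are absent or empty. Over the whole sequence, this assembles
$V$ from its singletons by unions of two disjoint sets, and so defines a rank
decomposition. As $XR_1$ and $YR_2$ are red edges, Lemma~\ref{lem:cut} applies to
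every cut of this decomposition. By Lemma~\ref{lem:chain}(b), every cut has rank
at most $1+1+(t-1)+(t-1)=2t$.
\end{proof}

The bound cannot be lowered below $2t-5$, see Appendix~\ref{app:lower}.
Half-graphs entered the proof only in its last sentence, so the decomposition is
available for all graphs of twin-width at most~$2$.

\begin{corollary}\label{cor:mim}
Graphs of twin-width at most~$2$ have mim-width at most~$4$.
\end{corollary}
\begin{proof}
A matrix of rank at most~$1$ over $\mathbb{F}_2$ describes a complete bipartite
graph together with isolated vertices, which is a chain graph. Thus an induced
matching across a cut of the decomposition has at most one edge in each of the
four submatrices of Lemma~\ref{lem:cut}.
\end{proof}

Counting arbitrary matchings instead gives a bound on the tree-width of sparse
graphs, which we defer to Appendix~\ref{app:sparse}. Finally, Grohe and
Neuen~\cite{GN} showed that graphs of rank-width at most $k$ have Weisfeiler-Leman
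dimension at most $3k+4$. As in~\cite{HLPR}, we can apply this to
Theorem~\ref{thm:main}.

\begin{corollary}
The Weisfeiler-Leman dimension of an $H_t$-semi-free graph of twin-width at
most~$2$ is at most $6t+4$.
\end{corollary}

\section{Conclusion}
One merging rule turns a $2$-partition sequence into a decomposition in which
every cut consists of two chain graphs and two complete bipartite graphs. The
essential use of red degree~$2$ is that a common red neighbor of two contracted
parts has no other red neighbor. This fails for red degree~$3$, where even sparse
graphs can have unbounded tree-width~\cite{sparse}.

For $t\geq3$, the largest rank-width of an $H_t$-semi-free graph of twin-width at
most~$2$ lies between $2t-5$ and $2t$. We have not determined its exact value, nor
whether the constant in Corollary~\ref{cor:mim} is optimal. Our argument also does
not answer the question from~\cite{HLPR} whether the Weisfeiler-Leman dimension is
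bounded on all graphs of twin-width~$2$.

\appendix

\section{The bound is optimal up to an additive constant}\label{app:lower}
A long row of half-graphs is a standard source of large
clique-width~\cite{BL,GR}. We close such a row into a cycle, so that a balanced
cut has to cross it twice.

\begin{theorem}
For every $t\geq3$, there is an $H_t$-semi-free graph of twin-width at most~$2$
and rank-width at least $2t-5$.
\end{theorem}
\begin{proof}
Let $h\coloneqq t-2$ and $m\coloneqq18h$. Let $G$ have the vertices
$0,\dots,hm-1$, where $x<y$ are adjacent if $y-x\equiv1\pmod m$. We call the
residue classes $C_0,\dots,C_{m-1}$ modulo $m$ \emph{layers}. Edges only join
cyclically consecutive layers. For $j<m-1$, the matrix $\adj(C_j,C_{j+1})$ has
ones exactly on and above the diagonal, and so has rank $h$. The matrix
$\adj(C_{m-1},C_0)$ has ones exactly above the diagonal, and so has rank $h-1$.

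The vertex $am+j$ with $0\leq j<m$ has at most $h-a$ larger and at most $a+1$
smaller neighbors. All degrees are thus less than $t$, so $G$ is $H_t$-semi-free.

To contract $G$, process the vertices $m,\dots,hm-1$ in increasing order, and
merge each with the part containing the earlier vertices of its layer. An
unprocessed vertex is homogeneous to every other part, so the red edges always lie
on a single cycle. Once the parts are the layers, repeatedly contract two
cyclically consecutive parts. This is a $2$-partition sequence.

Now consider any rank decomposition. The $6h$ \emph{blocks} $C_{3i}\cup C_{3i+1}$
induce connected graphs, and no edge joins two of them. Mark one vertex in each
block. Descend from the root, always to a child with the most marked leaves, until
at most $4h$ of them remain. This gives a cut $(A,B)$ in which each side meets at
least $2h$ blocks. If $2h$ blocks meet both sides, then one crossing edge from
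each of them forms an induced matching, and $\rk(A,B)\geq2h$.

Otherwise, some block lies in $A$ and some block lies in $B$. Cut the cycle of
layers in the middle of these two blocks. This produces two arcs, and no edge
between the arcs crosses $(A,B)$. Hence $\rk(A,B)$ is the sum of the ranks of the
cut within the two arcs. List the layers of one arc in order as $K_0,\dots,K_\ell$
with $K_0\subseteq A$ and $K_\ell\subseteq B$, and let $a_i\coloneqq|A\cap K_i|$.
The submatrix with row groups $A\cap K_0,\dots,A\cap K_{\ell-1}$ and column groups
$B\cap K_1,\dots,B\cap K_\ell$ is block triangular. Its rank is therefore at least
\[
\sum_{i=0}^{\ell-1}\rk(A\cap K_i,B\cap K_{i+1})
\;\geq\;\sum_{i=0}^{\ell-1}\bigl(\rk(K_i,K_{i+1})-(h-a_i)-a_{i+1}\bigr).
\]
As $a_0=h$ and $a_\ell=0$, the right-hand side equals $h-1$ for the arc containing
$C_{m-1}$ and $C_0$, and $h$ for the other arc. So $\rk(A,B)\geq2h-1=2t-5$.
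\end{proof}

\section{Tree-width of sparse graphs of twin-width 2}\label{app:sparse}
We use the following result of Vatshelle~\cite{Vatshelle}, see also~\cite{JST}.
If $k\geq1$ and $G$ has a rank decomposition in which no cut is crossed by a
matching with more than $k$ edges, then $G$ has tree-width less than $3k$. The
resulting bound improves the bound $231(t-1)+6$ from~\cite{HLPR}.

\begin{corollary}
Let $t\geq2$. If $G$ has twin-width at most~$2$ and no subgraph $K_{t,t}$, then
its tree-width is less than $18(t-1)$.
\end{corollary}
\begin{proof}
Take a cut of the decomposition from the proof of Theorem~\ref{thm:main}, and
split it as in Lemma~\ref{lem:cut}. The edges in a submatrix of rank at most~$1$
form a complete bipartite graph, so a matching has at most $t-1$ of them.

Suppose that one of the two chain graphs contains a matching
$v_1w_1,\dots,v_{2t-1}w_{2t-1}$, with the $v_i$ on one side and ordered by
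decreasing neighborhoods. Then $v_iw_j$ is an edge whenever $i\leq j$, so
$v_1,\dots,v_t$ and $w_t,\dots,w_{2t-1}$ form a $K_{t,t}$
(cf.~\cite[Lemma~5.4]{HLPR}), a contradiction. Hence a matching across the cut has
at most $2(t-1)+2(2t-2)=6(t-1)$ edges.
\end{proof}

\end{document}
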